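\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[4]
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mZ}{\mathcal{Z}}

\begin{document}

\title{Sharp conditions for the Bernstein-von Mises theorem\\ under compound Poisson priors\\ in support boundary recovery}
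\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An increasing step function $f$ with $K=K_n$ jumps is observed as the lower boundary of a Poisson point process with intensity $n$ and is given a compound Poisson prior. Let $\rho_n/n$ be a lower bound for the products of a jump height with the length of an adjacent step. For one particular prior, Rei\ss\ and Schmidt-Hieber found the limiting shape of the posterior when $\rho_n\gtrsim K\log(eK)\log^3n$. We treat a general class of priors and show that there are three thresholds. The posterior finds the true jumps once $\rho_n$ exceeds a multiple of $\log n$. Above this level it converges uniformly to their product of exponential laws if and only if $\rho_n/K\to\infty$. It converges to a new limit, which is also free of the prior, if and only if $\rho_n/\sqrt K\to\infty$. In this larger range the marginal posterior of $\int f$ is asymptotically normal in total variation, and credible intervals are honest confidence intervals. As a negative result, honesty is lost at $\rho_n\asymp\sqrt K$ when the jump density vanishes at zero.
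\end{abstract}

\section{Introduction}

Support boundary recovery asks for a function $f$ from data that lie above its graph. In the basic model one observes a Poisson point process (PPP) $N=\sum_i\delta_{(X_i,Y_i)}$ on $[0,1]\times\R$ with intensity
\begin{align}
	(x,y)\mapsto n\one(y\ge f(x)).
\end{align}
This is the asymptotic form of regression with one-sided errors, see Meister and Rei\ss\ \cite{MR}. The model is not regular. Posterior distributions have exponential instead of Gaussian limits, and the maximum likelihood estimator (MLE) of $\vt=\int f$ needs a bias correction, see Rei\ss\ and Selk \cite{RSelk}.

Rei\ss\ and Schmidt-Hieber \cite{RS} studied compound Poisson process (CPP) priors in this model. Their main result, Theorem 5.4, concerns increasing step functions with $K=K_n$ jumps. It states that the posterior selects $K$ jumps and that the jump times and levels become independent shifted exponential variables. The prior has $\Gamma(2,1)$ jumps and an $\Exp(1)$ starting value. If $\rho_n/n$ is a lower bound for the products of a jump height with the length of an adjacent step, the theorem requires
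\begin{align}
	\rho_n\ge 2K\log(eK)\log^3n\qquad\text{and}\qquad K\le n^{1/2-\delta}.
	\label{eq.old}
\end{align}
It also needs separate lower bounds on heights and lengths, and an observation window that extends beyond the last possible jump. The authors ask whether the factor $K$ in \eqref{eq.old} is needed for model selection. They also leave open whether their normal approximation for $\vt$ holds in total variation. We know of no later improvement of these results.

Our aim is to find conditions that are both necessary and sufficient. We allow jump densities that behave like $x^\gamma$ at zero, $\gamma\ge0$, and have at most exponential decay. The factor $K$ is not needed for model selection: $\rho_n\ge C\log n$ suffices for all $K\le n^{1-\delta}$. It is needed for the exponential limit, whereas the logarithms that multiply it are not. We then give a second limit law, which holds as soon as $\rho_n/\sqrt K\to\infty$ and $\rho_n\ge(1+\gamma+\eps)\log n$. Neither condition can be relaxed, and at $\rho_n\asymp\sqrt K$ the posterior depends on the prior. For a regular staircase of bounded height, the number of jumps for which a Bernstein-von Mises (BvM) theorem is available rises from slightly less than $n^{1/3}$ to $o(n^{2/5})$.

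For the functional $\vt$ we prove normality in total variation and correct coverage of credible intervals in the whole range of the new limit. At the boundary of this range we compute the bias of the posterior. For $\gamma>0$, which includes the prior of \cite{RS}, the same threshold $\sqrt K$ turns out to be necessary for honest coverage.

The proof in \cite{RS} takes a union bound over subsets of the jumps of the MLE. We instead treat the posterior as a Gibbs measure and resample one region at a time, given the rest. This device is standard in statistical mechanics, as is the Dobrushin type contraction that we use for moments, see Georgii \cite{Georgii}. A comparison of posterior weights by removing one jump already occurs in Lemma C.2 of \cite{RS}.

Posterior limits in non-regular models of fixed dimension are studied by Ghosal {\it et al.} \cite{GGS} and by Bochkina and Green \cite{BG}, and with a nuisance parameter by Kleijn and Knapik \cite{KK}. For regular models of growing dimension we refer to Katsevich \cite{Kat}. Castillo {\it et al.} \cite{CSV} combine model selection with a BvM theorem in sparse regression, and Lian \cite{Lian} proves posterior consistency for the number of change points. Bias of semiparametric posteriors is analysed by Castillo and Rousseau \cite{CR}.

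Section \ref{sec.sel} treats model selection. Section \ref{sec.shape} contains the limit theorems and the results on coverage. The proofs are in Appendices \ref{AppA} and \ref{AppB}, and Appendix \ref{AppC} records two facts on the total variation distance.

{\it Notation.} $P$ and $E$ refer to the law of $N$ under the true function $f_0$. We write $x_+=\max(x,0)$, $x_-=\max(-x,0)$ and $\|\mu-\nu\|_{\TV}=\sup_F|\mu(F)-\nu(F)|$. $\Exp(c)$ is the exponential law with rate $c$, and $\Phi$ is the standard normal distribution function.

\section{Posterior model selection}\label{sec.sel}

{\bf Bayes formula.} An increasing step function $f=\sum_{j=0}^m\beta_j\one_{[\tau_j,\tau_{j+1})}$, with $\tau_0=0$ and $\tau_{m+1}=1$, is identified with its {\it corners} $(\tau_j,\beta_j)$. It lies below all observations exactly when its corners belong to
\[ D=\big\{(t,b):\ \text{no observation has } X_i\ge t \text{ and } Y_i<b\big\},\]
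the region under the monotone MLE. By Lemma 2.2 of \cite{RS2}, the posterior for a prior $\Pi$ on such functions is
\begin{align}
	\Pi(df|N)\propto e^{n\int f}\,\one(\text{all corners of $f$ lie in } D)\,\Pi(df).
	\label{eq.Bayes}
\end{align}

{\bf Compound Poisson prior.} The prior has jump intensity $\lambda>0$, jump density $g$ and starting density $h$. On functions with $m$ jumps its Lebesgue density is $e^{-\lambda}\lambda^mh(\beta_0)\prod_{j=1}^mg(\beta_j-\beta_{j-1})$. We assume throughout that $g$ and $h$ are probability densities on $(0,\infty)$ of the form
\begin{align}
	g(x)=x^\gamma e^{\phi(x)},\qquad h(x)=x^{\gamma_0}e^{\phi_0(x)},\qquad \gamma,\gamma_0\ge0,
	\label{eq.prior}
\end{align}
where $\phi$ and $\phi_0$ have bounded continuous derivatives on $[0,\infty)$. This covers all Gamma densities with shape parameter at least one, as well as densities with polynomial tails. The prior of \cite{RS} has $\gamma=1$ and $\gamma_0=0$.

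{\bf Function class.} The true function $f_0$ has $K\ge1$ jumps and corners $(t_k,b_k)$, $k=0,\ldots,K$. With $t_0=0$, $t_{K+1}=1$ and $b_{-1}=0$, its heights and lengths are $a_k=b_k-b_{k-1}\in(0,R]$ and $d_k=t_{k+1}-t_k$, where $R\ge1$ is fixed. Everything except $R$ and the prior may depend on $n$. The signal strength is measured by
\[ A_k=na_kd_k\quad(0\le k\le K),\qquad B_k=na_kd_{k-1}\quad(1\le k\le K).\]
At the two ends we set $B_0=A_0$, $B_{K+1}=A_K$ and $a_{K+1}=a_K$. Let $\rho(f_0)$ be the smallest of all $A_k$ and $B_k$. Our standing assumption is
\[ \rho(f_0)\to\infty.\]
For $k\ge1$ there are functions with $K-1$ jumps whose laws are at total variation distance $1-e^{-A_k}$ and $1-e^{-B_k}$ from $P$. If these areas stay bounded, no method can therefore recover $K$. We write $\mM(K,\rho)$ for the class of all $f_0$ with $K$ jumps and $\rho(f_0)\ge\rho$.

The price that the posterior pays for the $k$-th jump is, up to lower order factors, $w_k=n(a_k\wedge a_{k+1})^{-\gamma}$. For large $n$ we have $nR^{-\gamma}\le w_k\le n^{1+\gamma}$. The relevant signal to penalty ratio is
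\[ \Lambda_n=\min_{1\le k\le K}\frac{A_k}{\log w_k}.\]

To express that $f$ has one corner for each true corner, fix $0<\eta\le1/32$. Put $\bar t_k=t_k-\eta d_{k-1}$ and $\bar b_{k-1}=b_{k-1}+\eta a_k$ for $1\le k\le K+1$, with $\bar t_0=-\infty$ and $\bar b_{-1}=0$. Let $\mE_\eta$ be the set of functions with exactly $K$ jumps such that
\[ \bar t_k<\tau_k\le\bar t_{k+1}\quad\text{and}\quad\bar b_{k-1}\le\beta_k<\bar b_k\qquad\text{for } k=0,\ldots,K.\]

\begin{thm}\label{thm.sel}
\begin{itemize}
\item[(i)] For $\eps,\delta>0$ there is $\eta_0=\eta_0(\eps,\delta,\gamma,\gamma_0)>0$ such that the following holds for every $\eta\le\eta_0$. If
\[ K\le n^{1-\delta},\qquad\Lambda_n\ge1+\eps,\qquad\sum_{k=1}^K\big(e^{-\eta^2A_k}+e^{-\eta^2B_k}\big)\to0,\]
then $E[\Pi(\mE_\eta|N)]\to1$. Moreover, $E[\Pi(\|f-f_0\|_1\ge M_nK/n\,|\,N)]\to0$ for every sequence $M_n\to\infty$.
\item[(ii)] If $\limsup_n\Lambda_n<1$, then $E[\Pi(\mE_\eta|N)]\to0$ for every $\eta\le1/32$.
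\end{itemize}
\end{thm}

In particular, for $K\le n^{1-\delta}$ and a large constant $C$, the posterior selects the true number of jumps uniformly over $\mM(K,C\log n)$. This answers the question raised after Remark 5.2 of \cite{RS}. By (ii) the order $\log n$ is optimal for recovering the corners. The constant one in the condition on $\Lambda_n$ is exact whenever the sum in (i) vanishes for all $\eta$, as it does in all results of the next section.

\section{Limiting shape of the posterior}\label{sec.shape}

\subsection{Necessary and sufficient conditions for the full posterior}

{\bf Local coordinates.} For a function $f$ with $K$ jumps put
\[ u_k=nd_k(\beta_k-b_k),\qquad v_k=na_k(t_k-\tau_k),\qquad v_0=v_{K+1}=0.\]
Expanding $\int f=\sum_k\beta_k(\tau_{k+1}-\tau_k)$ gives
\begin{align}
	n\int(f-f_0)=S+S',\qquad S=\sum_{k=0}^K(u_k+v_k),\qquad S'=\sum_{k=1}^K\Big(\frac{u_kv_k}{A_k}-\frac{u_{k-1}v_k}{B_k}\Big).
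	\label{eq.exp}
\end{align}

{\bf The exponential limit.} We recall the law $\Pi^\infty$ from \cite{RS}. Let $Y_k^*$ be the smallest $Y_i$ with $X_i\in[t_k,t_{k+1})$. Let $X_k'$ be the largest $X_i\in[t_{k-1},t_k)$ with $Y_i\le b_k$, or $t_{k-1}$ if there is none. Put $X_0'=0$, $X_{K+1}'=1$ and $\widetilde f=\sum_kY_k^*\one_{[X_k',X_{k+1}')}$. Under $\Pi^\infty$ the function has $K$ jumps, and the variables
\[ Y_k^*-\beta_k\sim\Exp\big(n(X_{k+1}'-X_k')\big),\qquad\tau_k-X_k'\sim\Exp\big(n(Y_k^*-Y_{k-1}^*)\big)\]
are independent, the latter being conditioned on $\tau_k<X_{k+1}'$. If one of the rates is not positive, we define the distance to $\Pi^\infty$ to be one.

{\bf The new limit.} Let $m_k=A_k\wedge B_k\wedge B_{k+1}$ and $\ell_k=m_k^{1/8}$, and let $W_k$ be the window $|u_k|,|v_k|\le\ell_k$ around the $k$-th true corner. Let $Q_k$ be the law of one corner with
\begin{align}
	\text{density}\ \propto\ e^{u_k+v_k}\ \text{ on } D\cap W_k,
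	\label{eq.Q}
\end{align}
which for $k=0$ is a law of $u_0$ alone. Under $Q^n=Q_0\otimes\cdots\otimes Q_K$ the function has $K$ jumps and independent corners. Like $\Pi^\infty$, this law depends on $f_0$ and on the data but not on the prior. The difference is that $\Pi^\infty$ replaces $D$ by a single quadrant near each corner.

\begin{thm}[BvM theorem for CPP priors]\label{thm.main}
\begin{itemize}
\item[(i)] If $\liminf_n\Lambda_n>1$ and
\begin{align}
	\sum_{k=1}^K\big(A_k^{-2}+B_k^{-2}\big)\to0,
	\label{eq.c2}
\end{align}
then $E\|\Pi(\cdot|N)-Q^n\|_{\TV}\to0$. Conversely, this convergence implies \eqref{eq.c2} and $\liminf_n\Lambda_n\ge1$.
\item[(ii)] If $\liminf_n\Lambda_n>1$ and
\begin{align}
	\sum_{k=1}^K\big(A_k^{-1}+B_k^{-2}\big)\to0,
	\label{eq.c1}
\end{align}
then $E\|\Pi(\cdot|N)-\Pi^\infty\|_{\TV}\to0$. Conversely, this convergence implies \eqref{eq.c1} and $\liminf_n\Lambda_n\ge1$.
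\end{itemize}
\end{thm}

No further restriction on $K$, the heights or the lengths is imposed. Only the critical case $\liminf_n\Lambda_n=1$ is left undecided.

The two conditions have different sources. The term $S'$ and the prior change the log-density by about $A_k^{-1}+B_k^{-1}$ at corner $k$. Smooth perturbations of this kind add up in squares, which gives \eqref{eq.c2}. In addition, with probability of order $1/A_k$ an observation falls next to corner $k$ and cuts a piece out of the quadrant. One such event is enough to separate the posterior from $\Pi^\infty$, which gives \eqref{eq.c1}. The law $Q^n$ takes these observations into account.

\begin{cor}\label{cor.class}
Let $\rho_n\ge(1+\gamma+\eps)\log n$ for some $\eps>0$, and let $\mM(K,\rho_n)$ be non-empty. Then
\begin{align*}
	\sup_{f_0\in\mM(K,\rho_n)}E\|\Pi(\cdot|N)-Q^n\|_{\TV}\to0\quad&\Longleftrightarrow\quad\rho_n/\sqrt K\to\infty,\\
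	\sup_{f_0\in\mM(K,\rho_n)}E\|\Pi(\cdot|N)-\Pi^\infty\|_{\TV}\to0\quad&\Longleftrightarrow\quad\rho_n/K\to\infty.
\end{align*}
If $K=o(n/\log n)$, $\rho_n\to\infty$ and $\rho_n\le(1+\gamma-\eps)\log n$, then neither supremum tends to zero.
\end{cor}

For equidistant jump times and equal heights, the ranges of $K$ are as follows. The last two rows are necessary and sufficient.
\begin{center}
\begin{tabular}{lll}
 & $a_k=1/(K+1)$ & $a_k=1$\\ \hline
covered by \cite{RS} & $K^3\log(eK)\log^3n\lesssim n$ & $K\le n^{1/2-\delta}$\\
model selection & $K\le c\sqrt{n/\log n}$ & $K\le n^{1-\delta}$\\
limit $\Pi^\infty$ & $K=o(n^{1/3})$ & $K=o(n^{1/2})$\\
limit $Q^n$ & $K=o(n^{2/5})$ & $K=o(n^{2/3})$
\end{tabular}
\end{center}

\begin{rem}\rm
In \cite{RS} the data live on $[0,T]\times\R$ with $T>1$, and the prior has no jumps after time one. Rescaling time leaves $A_k$ and $B_k$ unchanged, and their posterior is the one studied here, conditioned on the absence of such jumps. By Lemma \ref{lem.mom} this event has posterior probability tending to one if $na_K(1-t_K)\to\infty$, so our limit theorems carry over. A condition of this kind is needed in that setting in any case, because for $t_K=1$ the law $\Pi^\infty$ gives non-vanishing mass to $\tau_K>1$.
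\end{rem}

\subsection{A positive result on frequentist coverage}

Let $\vt_0=\int f_0$, and let $I(\alpha)$ be the interval between the posterior $\alpha/2$- and $(1-\alpha/2)$-quantiles of $\vt=\int f$.

\begin{thm}\label{thm.pos}
If $K\to\infty$, $\liminf_n\Lambda_n>1$ and \eqref{eq.c2} holds, then
\[ E\Big\|\Pi(\vt\in\cdot\,|N)-\mN\Big(\int\widetilde f-\frac{2K+1}n,\frac{2K+1}{n^2}\Big)\Big\|_{\TV}\to0\]
and $P(\vt_0\in I(\alpha))\to1-\alpha$.
\end{thm}

Corollary 5.5 of \cite{RS} gives this approximation in Kolmogorov distance, for their prior and under \eqref{eq.old}. Theorem \ref{thm.pos} shows that it holds in total variation and remains valid where $\Pi^\infty$ no longer describes the full posterior.

\subsection{A negative result on frequentist coverage}

If the sum in \eqref{eq.c2} is only bounded, the marginal posterior is still normal but may be shifted. Put $\psi(a)=ag'(a)/g(a)=\gamma+a\phi'(a)$ and
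\[ \sigma_n=\sqrt{2K+1},\qquad\mu_n=\frac1{\sigma_n}\sum_{k=1}^K\psi(a_k)\Big(\frac1{A_k}-\frac1{B_k}\Big).\]

\begin{thm}\label{thm.shift}
Let $K\to\infty$, $\liminf_n\Lambda_n>1$ and $\sum_{k=1}^K(A_k^{-2}+B_k^{-2})=O(1)$. There are asymptotically standard normal variables $Z_n$, which do not depend on the prior, such that in probability
\[ \sup_x\big|\Pi\big(n(\vt-\vt_0)\le\sigma_nx\,\big|\,N\big)-\Phi(x-Z_n-\mu_n)\big|\to0.\]
Consequently, with $z=\Phi^{-1}(1-\alpha/2)$,
\[ P(\vt_0\in I(\alpha))=\Phi(z-\mu_n)-\Phi(-z-\mu_n)+o(1).\]
\end{thm}

\begin{cor}\label{cor.neg}
In the setting of the first part of Corollary \ref{cor.class}, let $\gamma>0$, $K\to\infty$ and $K=o(n^{2/3})$. Then
\[ \liminf_n\inf_{f_0\in\mM(K,\rho_n)}P(\vt_0\in I(\alpha))\ge1-\alpha\quad\Longleftrightarrow\quad\rho_n/\sqrt K\to\infty.\]
If $\rho_n/\sqrt K\to0$, the infimum tends to zero.
\end{cor}

The proof uses steps whose lengths alternate, with all areas of order $\sqrt K$. There $\mu_n$ converges to a non-zero multiple of $\gamma$. Two priors with different $\gamma$, both satisfying $\liminf_n\Lambda_n>1$, then lead to posteriors that do not merge. So the range of Corollary \ref{cor.class} cannot be enlarged by choosing another prior-free limit.

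The negative result for CPP priors in \cite{RS} concerns a linear boundary, which is not a step function. Here the model is correct and the posterior finds every jump. For equidistant jumps $\mu_n=0$, and for $\gamma=0$ the shift vanishes when the jumps are small. In these cases we do not determine how far beyond $\rho_n\asymp\sqrt K$ the coverage persists.

\appendix

\section{Proofs for Section \ref{sec.sel}}\label{AppA}

In all proofs $n$ is large. Constants may depend on $R$, $\eta$ and the prior, but not on $n$, $k$ or the data. By \eqref{eq.prior}, $g$ is bounded and
\begin{align}
	g(x)\asymp x^\gamma\ \text{ on bounded sets},\qquad\frac{g(x)}{g(y)}\le\Big(\frac xy\Big)^\gamma e^{C|x-y|}\ \text{ for all } x,y>0.
	\label{eq.g}
\end{align}
The same holds for $h$ with $\gamma_0$ in place of $\gamma$.

\subsection{Conditioning on the corners outside a set}

Given a deterministic set $\mS$, we condition the posterior on the corners outside $\mS$. In our applications the inside corners $(x_1,y_1),\ldots,(x_m,y_m)$, $m\ge0$, are consecutive. They are preceded by a level $y_0=\beta$ and followed by a corner $(\tau,\beta^+)$. Their conditional density is proportional to the likelihood times the {\it prior factor}
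\[ \lambda^m\prod_{i=1}^mg(y_i-y_{i-1})\cdot g_+(y_m),\qquad g_+(b):=g(\beta^+-b).\]
If no corner follows, put $\tau=1$ and $g_+=1$. If the initial corner is inside, then $\beta=0$, $x_1=0$ is not integrated, and $h$ replaces the first factor $\lambda g$. The {\it weight} of an event is the integral of this unnormalized density, summed over $m$. When working at corner $k$ we write $H=b_k-\beta$ and $L=\tau-t_k$.

The {\it deficit} of $f$ at corner $k$ is $J_k=n\int_{t_k}^1(b_k-f)_+$. Put $C_1=2\gamma+\gamma_0+4$ and $s=C_1\log n$.

\begin{lem}\label{lem.def}
If $\Lambda_n\ge1$, then $\Pi(\max_kJ_k>s\,|\,N)\le CK/n^2$ almost surely.
\end{lem}

\begin{proof}
Let $k\ge1$ and $\mS=[t_k,1]\times(0,b_k]$. Since $\mS\subset D$, the data do not restrict the inside corners. Here $\beta=f(t_k-)$, the likelihood is proportional to $e^{-J_k}$, and $J_k\le nH_+L$. The inequality $J_{k-1}\le s$ implies $H\le C_2$ for a constant $C_2$. This is trivial for $k=1$. For $k\ge2$ it follows from $b_{k-1}-\beta\le a_{k-1}s/A_{k-1}$ and $A_{k-1}\ge\frac12\log n$.

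We may thus fix an outside configuration with $0<H\le C_2$ and $nHL>s$. Then $H>1/n$ and $L>1/(C_2n)$. Let $M$ be the supremum of $g_+$ on $[\beta,b_k]$. As $g$ is a probability density, the weight of $\{J_k>s\}$ is at most $Me^{\lambda-s}$. A single corner in
\[ \Big[t_k,t_k+\frac1{2C_2n}\Big]\times\Big[b_k-\frac1{2n},b_k-\frac1{4n}\Big]\]
has $J_k\le1$, and both adjacent jumps are at least $1/(4n)$. By \eqref{eq.g} these configurations have weight $\gtrsim Mn^{-2-2\gamma}$. Hence $\Pi(J_{k-1}\le s<J_k\,|\,N)\lesssim n^{-2}$.

For $k=0$, a positive deficit forces the initial corner into $\mS$. The same comparison applies with weight $\gtrsim Mn^{-1-\gamma-\gamma_0}$ and gives $\Pi(J_0>s\,|\,N)\lesssim n^{-2}$. Now sum over $k$.
\end{proof}

\begin{lem}\label{lem.Om}
Let $\Omega$ be the event that for all $1\le k\le K+1$ and $(t,b)\in D$
\begin{align}
	b\ge\bar b_{k-1}\quad&\Longrightarrow\quad t>\bar t_k,\label{eq.O1}\\
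	t<t_k,\ \ 0<b-b_{k-1}\le2R\quad&\Longrightarrow\quad n(t_k-t)(b-b_{k-1})\le s.\label{eq.O2}
\end{align}
Then $P(\Omega^c)\le\sum_{k=1}^{K+1}e^{-\eta^2B_k}+CKn^{-2}\log n$.
\end{lem}

\begin{proof}
Property \eqref{eq.O1} holds if $(\bar t_k,t_k)\times(b_{k-1},\bar b_{k-1})$ contains an observation. This fails with probability $e^{-\eta^2B_k}$. For $x=2^{-j}t_k$ and $0\le j\le\lceil\log_2n\rceil$, the rectangle $[t_k-x,t_k)\times(b_{k-1},b_{k-1}+2\log n/(nx))$ is empty with probability $n^{-2}$. If none of these rectangles is empty, the product in \eqref{eq.O2} is at most $4\log n$ when $t_k-t\ge1/n$. When $t_k-t<1/n$ it is at most $2R$.
\end{proof}

\subsection{One corner in each zone}

Define the zones $\mZ_k=[0,1]\times[\bar b_{k-1},\bar b_k)$ for $0\le k\le K$ and $\mZ_{K+1}=[0,1]\times[\bar b_K,\infty)$. A zone $k\le K$ is {\it good} if it contains exactly one corner of $f$ and the time of this corner is at most $\bar t_{k+1}$. Zone $K+1$ is good if it contains no corner. On $\Omega$, by \eqref{eq.O1}, a function compatible with the data belongs to $\mE_\eta$ if all zones are good. Let $\mB_k$ be the event that $\max_jJ_j\le s$ and $k$ is the first zone that is not good.

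\begin{prop}\label{prop.zone}
For $0\le k\le K+1$,
\[ E\big[\one_\Omega\Pi(\mB_k|N)\big]\le(\log n)^Ce^{4\eta s}\Big(\frac1n+w_kA_ke^{-(1-\eta)^2A_k}\Big),\]
where the second summand is absent for $k=0$ and $k=K+1$.
\end{prop}

\begin{proof}
We work on $\Omega$ with $\mS=\mZ_k$ and first take $1\le k\le K$.

{\it Step 1: the total weight.} On $\mB_k$ the preceding corner has time at most $\bar t_k$ and level $\beta\in[\bar b_{k-2},\bar b_{k-1})$. Moreover $\tau>\bar t_{k+1}$ and $\beta^+\ge\bar b_k$. We have $f\le\beta$ up to time $\bar t_k$ and $f<\bar b_k$ before time $\tau$. The bounds on $J_{k-1}$ and $J_{k+1}$ therefore give
\begin{align}
	nd_{k-1}(b_{k-1}-\beta)\le2s,\qquad na_{k+1}(\tau-t_{k+1})\le2s,
	\label{eq.out}
\end{align}
the second inequality being trivial for $k=K$. Fix an outside configuration with these properties. Then $(1-\eta)a_k\le H\le2R$, $L\ge(1-\eta)d_k$ and
\[ nHL\le A_k(1+2s/B_k)(1+2s/B_{k+1})\lesssim A_k\log^2n.\]
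Let $f^*$ be the function whose only inside corner is $(t_k,b_k)$, and normalize the likelihood to $\exp(n\int(f-f^*))$. A single corner in $[t_k,t_k+1/(2nH)]\times[b_k-1/(2nL),b_k]$ lies in $D\cap\mZ_k$, fits between the outside corners, and has likelihood at least $e^{-1}$. By \eqref{eq.g} the total weight is therefore
\begin{align}
	\gtrsim\frac{H^\gamma g_+(b_k)}{nA_k\log^2n}.
	\label{eq.den}
\end{align}

{\it Step 2: the likelihood.} Let $\Xi=n\int(\max_iy_i\one_{[x_i,1]}-f_0)_+$, which depends on the inside corners only. For fixed inside corners,
\begin{align}
	E\big[e^\Xi\,\one\big((x_i,y_i)\in D\text{ for all } i\big)\big]=1.
	\label{eq.first}
\end{align}
Consider the region where $f$ exceeds $f^*$. Its part above the graph of $f_0$ has area at most $\Xi/n$. Its part below that graph is contained in the rectangles $(\bar t_k,t_k)\times(\beta,b_{k-1})$ and $[t_{k+1},\tau)\times(b_k,\bar b_k)$, up to a null set. By \eqref{eq.out} each has area at most $2\eta s/n$. Also $n\int(f^*-f)_+=J_k$. Hence
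\begin{align}
	n\int(f-f^*)\le\Xi+4\eta s-J_k.
	\label{eq.lik}
\end{align}

{\it Step 3: the position of the corners.} Let $T_k$ be the set of $(t,b)\in\mZ_k$ for which at least one of
\[ |t-t_k||b-b_{k-1}|,\qquad|t-t_k||b-b_k|,\qquad|t-t_{k+1}||b-b_k|\]
is at most $s/n$. This set is deterministic and has area $|T_k|\lesssim\log^2n/n$. It contains every $(t,b)\in D\cap\mZ_k$ with $t<\tau$ and $n(t-t_k)_+(b_k-b)_+\le s$. Indeed, this follows from \eqref{eq.O2} if $t<t_k$, and also if $t<t_{k+1}$ and $b>b_k$. It follows from \eqref{eq.out} if $t\ge t_{k+1}$ and $b>b_k$, and it is immediate in the remaining case. Since $J_k\le s$ on $\mB_k$, all points $(x_i,y_i)$, $i\ge1$, and $(x_i,y_{i-1})$, $i\ge2$, lie in $T_k$.

{\it Step 4: the weight of $\mB_k$.} Let $j$ be the number of inside corners with $x_i\le\bar t_{k+1}$. Because $\beta^+-b_k\ge\eta a_{k+1}$, \eqref{eq.g} gives
\[ g_+(y_m)\lesssim g_+(b_k)\big(1+(b_k-y_m)_+/a_{k+1}\big)^\gamma.\]
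There are two ways in which zone $k$ can fail to be good.

(a) $j=0$. Then $f=\beta$ on $[t_k,\bar t_{k+1}]$, so that $J_k\ge(1-\eta)^2A_k$. The prior factor is at most $C^{m+1}g_+(b_k)(1+H/a_{k+1})^\gamma$, hence at most $C^{m+1}H^\gamma g_+(b_k)w_k/n$ with a larger $C$. The corners range over a set of volume at most $|T_k|^m$.

(b) $j\ge1$ and $m\ge2$. From $J_k\le s$ and \eqref{eq.O2} we get
\[ |x_1-t_k|\le\frac s{\eta na_k},\qquad|y_j-b_k|\le\frac s{\eta nd_k}.\]
Thus $y_1-\beta\lesssim H\log n$ and $(b_k-y_m)_+\lesssim a_{k+1}\log n$, and the prior factor is at most $C^mH^\gamma g_+(b_k)(\log n)^{C}$. Regroup the coordinates as $x_1$, $y_j$, the points $(x_i,y_{i-1})$ for $2\le i\le j$, and the points $(x_i,y_i)$ for $i>j$. Summing over $j$, the corners range over a deterministic set of volume at most $Cms^2(nA_k)^{-1}|T_k|^{m-1}$.

Now use \eqref{eq.lik} and divide by \eqref{eq.den}. The factor $H^\gamma g_+(b_k)$ cancels. What remains is an integral of $e^\Xi\one((x_i,y_i)\in D\text{ for all }i)$ over deterministic sets, and it does not depend on the outside configuration. It therefore bounds $\Pi(\mB_k|N)$ on $\Omega$. By \eqref{eq.first} its expectation is at most
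\[ (\log n)^Ce^{4\eta s}\Big(w_kA_ke^{-(1-\eta)^2A_k}\sum_{m\ge0}(C|T_k|)^m+\sum_{m\ge2}m(C|T_k|)^{m-1}\Big).\]
This proves the claim for $1\le k\le K$.

{\it Step 5: the end zones.} For $k=0$ the initial corner lies in $\mZ_0$ by \eqref{eq.O1}, so only case (b) occurs. The argument is the same with $\beta=0$, $H=a_0$ and $H^{\gamma_0}$ in place of $H^\gamma$. The integration over $x_1$ is absent, which multiplies both \eqref{eq.den} and the volume bound by $na_0$.

For $k=K+1$ we compare with the function $f^*$ that has no inside corner and weight one. We have $|\beta-b_K|\le R$ and $nd_K(b_K-\beta)\le2s$, and all $x_i$ exceed $\bar t_{K+1}$. As in Step 2, $n\int(f-f^*)\le\Xi+2\eta s$. Put $e_1=y_1-b_K$ and $e_i=y_i-y_{i-1}$ for $i\ge2$. The prior factor is at most $\prod_i\lambda\bar g(e_i)$, where $\bar g(e)=\sup_{|y|\le R}g(e+y)$ is bounded and integrable by \eqref{eq.g}. Since $(x_i,b_K+(e_i\wedge R))\in D$, \eqref{eq.O2} gives $1-x_i\le s/(n(e_i\wedge R))$. Finally,
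\[ \int_0^\infty\bar g(e)\Big(1\wedge\frac s{n(e\wedge R)}\Big)de\lesssim\frac{\log^2n}n.\]
By \eqref{eq.first}, the expected bound is $e^{2\eta s}\sum_{m\ge1}(C\log^2n/n)^m$.
\end{proof}

\subsection{Moments of the local coordinates}

\begin{lem}\label{lem.mom}
For $\eta\le1/32$ and $r\ge1$,
\[ \max_kE\int(|u_k|+|v_k|)^r\,d\Pi(\cdot\,|\,\mE_\eta,N)\le C_r.\]
\end{lem}

\begin{proof}
On $\mE_\eta$ we have $-A_k\le u_k\le\eta B_{k+1}$ and $-A_k\le v_k\le\eta B_k$. Let $\bar U$ and $\bar V$ be the suprema of $u_k$ and $v_k$ over the points of $D$ that are allowed for corner $k$ in $\mE_\eta$. Both are non-negative. If $\bar U>x$, then $(\bar t_{k+1},t_{k+1})\times(b_k,b_k+x/(nd_k))$ is empty. If $\bar V>x$, then $(t_k-x/(na_k),t_k)\times(b_{k-1},\bar b_{k-1})$ is empty. Each of these events has probability at most $e^{-\eta x}$. It remains to bound $\nu_k=(u_k)_-+(v_k)_-$. We put $\nu_{-1}=\nu_{K+1}=0$.

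By \eqref{eq.exp}, given the other corners, $(u,v)=(u_k,v_k)$ has a density proportional to
\[ \exp\Big(cu+c'v+\frac{uv}{A_k}\Big)\,\frac{g(\beta_k-\beta_{k-1})\,g(\beta_{k+1}-\beta_k)}{g(b_k-\beta_{k-1})\,g(\beta_{k+1}-b_k)}\]
on the allowed part of $D$. Here $c=1-v_{k+1}/B_{k+1}$ and $c'=1-u_{k-1}/B_k$ are at least $1-\eta$. For $k=0$ there is no variable $v$ and $h$ replaces the first $g$, and for $k=K$ the second $g$ is absent.

We have $b_k-\beta_{k-1}\ge(1-\eta)a_k$, $\beta_{k+1}-b_k\ge\eta a_{k+1}$ and $\rho(f_0)\to\infty$. By \eqref{eq.g}, the ratio of prior densities is thus at most $e^{\eta|u|}$, and it is at least $1/2$ for $u\in[-2,0]$. Next,
\[ cu\le\bar U+\eta\nu_{k+1}-(1-\eta)u_-,\qquad c'v\le\bar V+\eta\nu_{k-1}-(1-\eta)v_-,\qquad\frac{uv}{A_k}\le\bar U\bar V+\frac{\nu_k}2.\]
Integrating over $[-1/c,0]\times[-1/c',0]$, which lies in $D$, shows that the normalizing constant is $\gtrsim1/(cc')\ge e^{-\eta(\nu_{k-1}+\nu_{k+1})}$. Altogether, the conditional probability of $\nu_k>x$ is at most
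\[ \exp\big(C(1+\bar U+\bar V)^2+2\eta(\nu_{k-1}+\nu_{k+1})-x/4\big).\]
Let $\|\cdot\|_r$ denote the $L^r$-norm under the joint law of the data and a draw from $\Pi(\cdot|\mE_\eta,N)$. The last bound gives $\|\nu_k\|_r\le C_r+16\eta\max_j\|\nu_j\|_r$. The maximum is finite because $\nu_j\le2A_j$, and $16\eta\le1/2$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.sel}}

(i) Choose $\eta_0\le1/32$ such that all $\eta\le\eta_0$ satisfy $4\eta C_1<\delta$ and $4\eta C_1+(1+\eps)^{-1}+\eta^2<(1-\eta)^2$. We have $w_k\le e^{A_k/(1+\eps)}$ and $\log n\le A_k+C$ for $k\ge1$. Proposition \ref{prop.zone} then yields
\[ \sum_{k=0}^{K+1}E\big[\one_\Omega\Pi(\mB_k|N)\big]\le(K+2)n^{4\eta C_1-1}(\log n)^C+\sum_{k=1}^Ke^{-\eta^2A_k}\to0.\]
With Lemmas \ref{lem.def} and \ref{lem.Om} this proves $E[\Pi(\mE_\eta|N)]\to1$. On $\mE_\eta$,
\[ n\|f-f_0\|_1\le\sum_{k=0}^K|u_k|\Big(1+\frac{|v_k|}{A_k}+\frac{|v_{k+1}|}{B_{k+1}}\Big)+\sum_{k=1}^K|v_k|,\]
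so the contraction rate follows from Lemma \ref{lem.mom} and Markov's inequality.

(ii) Choose $k=k_n\ge1$ with $A_k\le(1-\eps)\log w_k$ for some fixed $\eps>0$. Let $F\subset\mE_\eta$ be the event that corners $k-1$, $k$ and, if present, $k+1$ lie in their windows $W_j$ from Section \ref{sec.shape}. By Lemma \ref{lem.mom}, $E[\Pi(\mE_\eta\setminus F|N)]\to0$. Deleting corner $k$ from $f\in F$ gives a function that is still compatible with the data. By \eqref{eq.g}, the posterior density of $f$ is at most
\[ C(a_k\wedge a_{k+1})^\gamma e^{n(\beta_k-\beta_{k-1})(\tau_{k+1}-\tau_k)}=C(a_k\wedge a_{k+1})^\gamma e^{(1+o(1))A_k}\]
times that of the new function. The window $W_k$ has area $4\ell_k^2/(nA_k)\le4/n$. Integrating out corner $k$ gives $\Pi(F|N)\lesssim w_k^{-1}e^{(1+o(1))A_k}\to0$. \qed

\section{Proofs for Section \ref{sec.shape}}\label{AppB}

Put $\kappa_k=A_k^{-1}+B_k^{-1}$ and $\omega_k=1+|u_k|+|v_k|$. In local coordinates the corners of $\widetilde f$ are
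\[ U_k=nd_k(Y_k^*-b_k),\qquad V_k=na_k(t_k-X_k'),\qquad V_0=V_{K+1}=0.\]
Here $U_k\sim\Exp(1)$, and $V_k$ is the minimum of $B_k$ and an $\Exp(1)$ variable for $1\le k\le K$. The pairs $(U_{k-1},V_k)$ depend on disjoint vertical strips and are independent. For $0\le x,y<B_k$,
\begin{align}
	P(U_{k-1}>x,V_k>y)=\exp(-x-y+xy/B_k).
	\label{eq.pair}
\end{align}
In particular $\Cov(U_{k-1},V_k)\to0$ uniformly in $k$.

Let $Q_k^*$ be the law under which $U_k-u_k$ and $V_k-v_k$ are independent $\Exp(1)$ variables, with $v_0=0$ for $k=0$. Put $Q^*=\bigotimes_kQ_k^*$. Expectations under $Q^n$ and $Q^*$, given the data, are written $\langle\cdot\rangle$ and $\langle\cdot\rangle^*$.

\subsection{Properties of a single corner}

\begin{lem}\label{lem.corner}
The law $Q_k$ depends only on the observations with $t_{k-1}\le X_i<t_{k+1}$, where $t_{-1}=0$. Uniformly in $k$,
\begin{itemize}
\item[(i)] $E\langle\omega_k^r\rangle\le C_r$ for every $r\ge1$;
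\item[(ii)] $E\|Q_k-Q_k^*\|_{\TV}\le C(A_k^{-1}+m_k^{-3})$;
\item[(iii)] $\big|E[\langle u_k+v_k\rangle-\langle u_k+v_k\rangle^*]\big|\le o(A_k^{-1})+Cm_k^{-3}$.
\end{itemize}
\end{lem}

\begin{proof}
The law $Q_0$ is $Q_0^*$ conditioned on $|u_0|\le\ell_0$, and all claims are clear for it. Let $k\ge1$ and drop the index from $A,\ell,W,u,v$. Write the observations as $(p,q)=(nd_k(Y_i-b_k),na_k(t_k-X_i))$. They have intensity $1/A$ above the graph of $f_0$. A point $(u,v)$ lies in $D$ if no observation has $p<u$ and $q\le v$. For $(u,v)\in W$ only three independent groups of observations matter, and they lie in the stated strip:
\begin{itemize}
\item those with $-A<q<-\ell$, whose smallest $p$ we call $U^\circ$;
\item those with $p<-\ell$ and $0<q\le B_k$, whose smallest $q$ we call $V^\circ$;
\item those in $W$, which we call {\it near}. They form a PPP with intensity $1/A$ on $W\setminus(-\infty,0]^2$.
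\end{itemize}
If the second group is empty, let $V^\circ$ be $B_k$ plus an independent $\Exp(1-\ell/A)$ variable. Then $U^\circ$ and $V^\circ$ are independent $\Exp(1-\ell/A)$ variables. Let $\widetilde Q_k$ have density proportional to $e^{u+v}$ on
\[ \widetilde D=\{u\le U^\circ,v\le V^\circ\}\setminus\bigcup_{(p,q)\text{ near}}\{u>p,v\ge q\}\subset\R^2.\]
Then $Q_k=\widetilde Q_k(\cdot|W)$. As $\widetilde D$ contains the negative quadrant, the densities of both laws are at most $2e^{u+v}\one(u\le U^\circ,v\le V^\circ)$. Under either law, $u<-y$ has probability at most $2e^{V^\circ-y}$ and $v<-y$ has probability at most $2e^{U^\circ-y}$. This proves (i), also for $\widetilde Q_k$ and conditionally on the near observations. It also gives
\begin{align}
	E\|Q_k-\widetilde Q_k\|_{\TV}\le Ce^{-\ell/4}.
	\label{eq.tilde}
\end{align}

Let $\widetilde U$ be the minimum of $U^\circ$ and the values $p$ of near observations with $q\le0$, and define $\widetilde V$ symmetrically. Then $(\widetilde U,\widetilde V)=(U_k,V_k)$ unless $U^\circ\vee V^\circ>\ell$. By \eqref{eq.tilde}, (i) and the Cauchy-Schwarz inequality, we may replace $Q_k,U_k,V_k$ by $\widetilde Q_k,\widetilde U,\widetilde V$ in (ii) and (iii) at a cost $O(e^{-\ell/8})=O(m_k^{-3})$. Without near observations the two laws to be compared then coincide. Two or more near observations occur with probability $O(\ell^4/A^2)=O(A^{-3/2})$ and contribute at most this order. It remains to consider exactly one near observation $(p,q)$. It has no effect unless $x=U^\circ-p$ and $y=V^\circ-q$ are both positive.

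(ii) The case $p,q>0$ contributes at most $E[U^\circ V^\circ]/A$. If $q\le0<p$, then $\widetilde D$ is the union of $\{u\le\widetilde U,v\le\widetilde V\}$, which has $e^{u+v}$-mass at least one, and of a set of mass at most $e^{U^\circ+q}$. This case contributes at most
\[ \frac1AE\int_0^{U^\circ}\!\!\int_{-\infty}^0\big(1\wedge e^{U^\circ+q}\big)\,dq\,dp=\frac1AE\big[U^\circ(1+U^\circ)\big].\]
The case $p\le0<q$ is symmetric.

(iii) Put $\zeta(x,y)=e^{-x}+e^{-y}-e^{-x-y}$. For $\theta>0$,
\[ \int_{\widetilde D}e^{\theta(u+v)}\,du\,dv=\theta^{-2}e^{\theta(U^\circ+V^\circ)}\zeta(\theta x,\theta y).\]
Taking the logarithmic derivative at $\theta=1$, the mean of $u+v$ under $\widetilde Q_k$ exceeds $\widetilde U+\widetilde V-2$ by
\[ \Delta=\chi+x\one(q\le0)+y\one(p\le0),\qquad\chi=-\frac{xe^{-x}(1-e^{-y})+ye^{-y}(1-e^{-x})}{\zeta(x,y)}.\]
The contribution to (iii) is $A^{-1}e^{-3\ell^2/A}$ times
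\begin{align}
	\int_0^\infty\!\!\int_0^\infty E\big[\Delta\,\one\big((U^\circ-x,V^\circ-y)\in W\setminus(-\infty,0]^2\big)\big]\,dx\,dy.
	\label{eq.int}
\end{align}
Fix $(x,y)$ and let $n\to\infty$. The cases $p,q>0$, $q\le0<p$ and $p\le0<q$ have limiting probabilities $e^{-x-y}$, $e^{-x}(1-e^{-y})$ and $e^{-y}(1-e^{-x})$, whose sum is $\zeta$. The integrand thus tends to
\[ \zeta\chi+xe^{-x}(1-e^{-y})+ye^{-y}(1-e^{-x})=0.\]
For domination, note that $-(x\vee y)\le\chi\le0$, $\zeta\ge e^{-x}$ and $\zeta\,(\chi+x)=(x-y)e^{-y}+ye^{-x-y}$. Hence $|\chi+x|\le(x+2y)e^{-(y-x)_+}$, and symmetrically for $\chi+y$. The three cases have probabilities at most $e^{-(x+y)/2}$, $e^{-x/2}$ and $e^{-y/2}$. This gives an integrable majorant, so \eqref{eq.int} tends to zero.
\end{proof}

By (i), (ii) and the Cauchy-Schwarz inequality, every fixed polynomial $F$ in the coordinates of two adjacent corners satisfies, uniformly in their position,
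\begin{align}
	E\big|\langle F\rangle-\langle F\rangle^*\big|^r\to0\qquad\text{for all } r\ge1.
	\label{eq.poly}
\end{align}

\subsection{Proof of Theorem \ref{thm.main}}

Let $\mW$ be the set of functions with $K$ jumps whose $k$-th corner lies in $W_k$ for every $k$. For fixed $\eta$ and large $n$ we have $\mW\subset\mE_\eta$. By \eqref{eq.Bayes} and \eqref{eq.exp}, the law $\Pi(\cdot|\mW,N)$ has a density proportional to $e^G$ with respect to $Q^n$. Here $G=\sum_{k=0}^KG_k$ with
\begin{align}
	G_k=\frac{u_kv_k}{A_k}-\frac{u_{k-1}v_k}{B_k}+\log\frac{g\big(a_k(1+u_k/A_k-u_{k-1}/B_k)\big)}{g(a_k)},\qquad k\ge1,
	\label{eq.G}
\end{align}
and $G_0=\log h(a_0(1+u_0/A_0))-\log h(a_0)$. Put $\bar G=G-\langle G\rangle$.

\begin{lem}\label{lem.tilt}
Let $\liminf_n\Lambda_n>1$ and $\sum_k\kappa_k^2=O(1)$. Then $E[\Pi(\mW|N)]\to1$, and
\[ \langle e^{2\bar G}\rangle\le\exp\Big(C\sum_k\langle G_k^2\rangle\Big),\qquad E\langle|G_k|^r\rangle\le C_r\kappa_k^r.\]
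\end{lem}

\begin{proof}
Since $\sum_kA_k\le nR$, convexity gives $\sum_{k=1}^KA_k^{-2}\ge K^3/(nR)^2$, so $K=O(n^{2/3})$. Also $\sum_km_k^{-3}\lesssim\rho(f_0)^{-1}\sum_k\kappa_k^2\to0$. Thus Theorem \ref{thm.sel}(i) applies. Lemma \ref{lem.mom} with $r=24$ gives $E[\Pi(\mW^c|\mE_\eta,N)]\lesssim\sum_km_k^{-3}\to0$.

On $\mW$, \eqref{eq.g} yields $|G_k|\le C\kappa_k(\omega_{k-1}+\omega_k)^2$, with $\omega_{-1}=0$, and $|G_k|\le C\rho(f_0)^{-3/4}\le1$. The moment bound follows from Lemma \ref{lem.corner}(i). Under $Q^n$, the $G_k$ with $k$ of the same parity are independent. By the Cauchy-Schwarz inequality,
\[ \langle e^{2\bar G}\rangle\le\prod_k\big\langle e^{4(G_k-\langle G_k\rangle)}\big\rangle^{1/2}\le\prod_k\big(1+C\langle G_k^2\rangle\big).\qedhere\]
\end{proof}

{\it Sufficiency in (i).} By Jensen's inequality $\langle e^{\bar G}\rangle\ge1$. The $\chi^2$-divergence of $\Pi(\cdot|\mW,N)$ from $Q^n$ is therefore at most $\langle e^{2\bar G}\rangle-1$. Under \eqref{eq.c2} we have $\sum_k\kappa_k^2\to0$, so this bound tends to zero in probability by Lemma \ref{lem.tilt}.

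{\it Sufficiency in (ii).} Under $\Pi^\infty$, the variables $U_k-u_k$ and $V_k-v_k$ are exponential with rates
\[ \hat c_k=1+\frac{V_k}{A_k}-\frac{V_{k+1}}{B_{k+1}},\qquad\hat c_k'=1+\frac{U_k}{A_k}-\frac{U_{k-1}}{B_k},\]
and $V_k-v_k$ is conditioned to be less than $A_k\hat c_k$. Under \eqref{eq.c2} the expected sum of the squared deviations of these rates from one tends to zero. So all rates lie in $[1/2,2]$ with probability tending to one. On this event the conditioning changes the law by at most $\sum_ke^{-A_k/4}\to0$. Lemma \ref{lem.TV}(i) gives $E\|\Pi^\infty-Q^*\|_{\TV}\to0$. Together with Lemma \ref{lem.corner}(ii), this shows that \eqref{eq.c1} implies
\begin{align}
	E\|\Pi^\infty-Q^n\|_{\TV}\to0.
	\label{eq.merge}
\end{align}
Now apply part (i).

{\it Necessity of \eqref{eq.c2}.} Let $Q$ be either $Q^n$ or $\Pi^\infty$, and suppose that $E\|\Pi(\cdot|N)-Q\|_{\TV}\to0$. Call corner $k$ {\it regular} if it has no near observation, in the case $Q=Q^n$, and if its rates lie in $[1/2,2]$, in the case $Q=\Pi^\infty$. This has probability tending to one, uniformly in $k$. Under $Q$ the corners are independent. At a regular corner $u_k$ and $v_k$ are independent as well. Each is a reflected exponential variable with rate in $[1/2,2]$, possibly conditioned on an interval of length at least one. Their variances are thus bounded below and their fourth central moments are bounded above.

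Let $I$ be the set of $k\ge1$ of a fixed parity for which corners $k-1$ and $k$ are regular. Draw $f^{00}$ from $Q$, and draw independent copies $u_{k-1}'$ and $v_k'$ of its coordinates for $k\in I$. Form $f^{10}$ by substituting the $u'$, $f^{01}$ by substituting the $v'$, and $f^{11}$ by substituting both. All four have law $Q$. For a density $\pi$ on functions with $K$ jumps consider the cross ratio
\[ \frac{\pi(f^{00})\,\pi(f^{11})}{\pi(f^{10})\,\pi(f^{01})}.\]
For the density of $Q$ it equals one. The ratio of the posterior density to the density of $Q$ tends to one in probability at each of the four points. Hence the cross ratio of the posterior density tends to one in probability. The prior density depends only on the levels and cancels. By \eqref{eq.exp}, this cross ratio equals $e^{-\Sigma}$ with
\[ \Sigma=\sum_{k\in I}\frac{(u_{k-1}-u_{k-1}')(v_k-v_k')}{B_k}.\]
Given the data, the summands are independent and symmetric, with variances $\asymp B_k^{-2}$ and fourth moments $\lesssim B_k^{-4}$. By the Paley-Zygmund inequality there is $c>0$ such that $\Sigma^2\ge c\sum_{k\in I}B_k^{-2}$ with conditional probability at least $c$. Therefore $\sum_{k\in I}B_k^{-2}\to0$ in probability, for both parities. By Markov's inequality the remaining indices carry a fraction $o_P(1)$ of $\sum_{k=1}^KB_k^{-2}$. So this sum tends to zero. Resampling $u_k$ in place of $u_{k-1}$ shows in the same way that $\sum_{k=1}^KA_k^{-2}\to0$.

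{\it Necessity of \eqref{eq.c1}.} Let $Q=\Pi^\infty$. We now know that \eqref{eq.c2} holds, so all rates lie in $[1/2,2]$ with probability tending to one. Let $F_k$ be the event that $U_k,V_k\ge2$ and that some observation has local coordinates $(p,q)\in(0,1)^2$ at corner $k$. Then $P(F_k)=e^{-4}(1-e^{-1/A_k})$, and the $F_k$ with $k$ of the same parity are independent. On $F_k$ the set $\{u_k>1,v_k>1\}$ has posterior probability zero. If the rates are at least $1/2$, its $\Pi^\infty$-probability is at least $(1-e^{-1/2})^2$. Hence $P(\bigcup_kF_k)\to0$, which forces $\sum_kA_k^{-1}\to0$.

{\it Necessity of $\liminf_n\Lambda_n\ge1$.} In case (ii), \eqref{eq.merge} now shows that the posterior also approaches $Q^n$. Since $Q^n(\mE_\eta)=1$, we have $E[\Pi(\mE_\eta|N)]\to1$ in both cases. Theorem \ref{thm.sel}(ii), applied along subsequences, completes the proof. \qed

\subsection{Proof of Corollary \ref{cor.class}}

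Since $w_k\le n^{1+\gamma}$, we have $\Lambda_n\ge1+\eps/(1+\gamma)$ on the class. Sufficiency follows from Theorem \ref{thm.main}, applied to an arbitrary sequence in the class. If the class is non-empty, then $(K+1)\rho_n\le nR$. It then contains the function with $d_k=1/(K+1)$ and $a_k=(K+1)\rho_n/n$, for which all $A_k$ and $B_k$ equal $\rho_n$. This gives necessity.

For the last claim take $d_0=d_1\asymp1$ and $a_1=\rho_n/(nd_1)$. Let all other heights be $R$, and let the other lengths be equal and of order $1/K$. This function lies in the class, $A_1=\rho_n$ and $\log w_1=(1+\gamma+o(1))\log n$. Hence $\limsup_n\Lambda_n<1$. \qed

\subsection{Proof of Theorem \ref{thm.shift}}

Define
\[ Z_n=\frac{\langle S\rangle^*}{\sigma_n}=\frac1{\sigma_n}\Big(U_0-1+\sum_{k=1}^K(U_k+V_k-2)\Big).\]
Group the sum into the independent pairs $(U_{k-1},V_k)$. By \eqref{eq.pair}, $\sum_ke^{-B_k}\to0$ and Lyapunov's theorem, $Z_n$ is asymptotically standard normal. The Cauchy-Schwarz inequality gives $\sum_k\kappa_k=O(\sigma_n)$, so $\mu_n$ is bounded. With variances and covariances taken under $Q^n$, we claim that
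\begin{align}
	\frac{\langle S\rangle}{\sigma_n}-Z_n\to0,\qquad\frac{\Var(S)}{\sigma_n^2}\to1,\qquad\frac{\Cov(S,G)}{\sigma_n}-\mu_n\to0,\qquad\frac{S'}{\sigma_n}\to0
	\label{eq.four}
\end{align}
in probability. The last limit refers to the joint law of the data and a draw from $Q^n$. By Lemma \ref{lem.corner}, each of the four quantities is a sum over $k$ of terms with a bounded range of dependence.

For the first, $\langle S\rangle-\langle S\rangle^*$ has mean $o(\sigma_n)$ by Lemma \ref{lem.corner}(iii) and variance $o(K)$ by \eqref{eq.poly}. The second follows from \eqref{eq.poly}, since $S$ has variance $\sigma_n^2$ under $Q^*$.

The sums $\Cov(S,G)$ and $S'$ have variances $O(\sum_k\kappa_k^2)=O(1)$, so only their means matter. On $\mW$, the uniform continuity of $\phi'$ on $[0,2R]$ shows that the logarithm in \eqref{eq.G} equals
\[ \psi(a_k)\Big(\frac{u_k}{A_k}-\frac{u_{k-1}}{B_k}\Big)+o(\kappa_k)(\omega_{k-1}+\omega_k).\]
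Under $Q^*$, for $j\in\{k-1,k\}$, the covariance of $S$ with $u_j$ is one, and its covariance with $u_jv_k$ is $U_j+V_k-2$. Also $\langle u_jv_k\rangle^*=(U_j-1)(V_k-1)$. The last two expressions have mean $o(1)$, by \eqref{eq.pair} and the independence of $U_k$ and $V_k$. With \eqref{eq.poly} we obtain
\[ E[\Cov(S,G_k)]=\psi(a_k)(A_k^{-1}-B_k^{-1})+o(\kappa_k)\qquad\text{for } k\ge1,\]
and the $k$-th term of $S'$ has mean $o(\kappa_k)$. The term $G_0$ contributes $O(\kappa_0)$. This proves \eqref{eq.four}.

Given the data, $((S-\langle S\rangle)/\sigma_n,\bar G)$ is a sum of centred 1-dependent vectors. The sum of their third absolute moments is $O_P(K\sigma_n^{-3}+\sum_k\kappa_k^3)=o_P(1)$, and $\sum_k\langle G_k^2\rangle=O_P(1)$. After restricting to events of probability arbitrarily close to one, it suffices to consider deterministic sequences of data along which these bounds and \eqref{eq.four} hold. Passing to a subsequence, we may assume that $\mu_n\to\mu$ and that $\Var(G)$ converges.

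A sum of centred 1-dependent variables with unit variance is asymptotically normal if the sum of the third absolute moments tends to zero \cite{CS}. By the Cram\'er-Wold device, our vector thus has a Gaussian limit under $Q^n$, with first variance one and covariance $\mu$. By Lemma \ref{lem.tilt}, $e^{\bar G}$ is uniformly integrable. Le Cam's third lemma (\cite{vdV}, Example 6.7) shows that $(S-\langle S\rangle)/\sigma_n$ has the limit $\mN(\mu,1)$ under $\Pi(\cdot|\mW,N)$. Since $\langle e^{2\bar G}\rangle$ is bounded, $S'/\sigma_n\to0$ under this law as well. With \eqref{eq.exp} and $\Pi(\mW|N)\to1$, the first assertion follows.

It implies that the endpoints of $I(\alpha)$ are $\vt_0+\sigma_nn^{-1}(Z_n+\mu_n\pm z+o_P(1))$. This gives the coverage probability. \qed

\subsection{Proof of Theorem \ref{thm.pos}}

Under \eqref{eq.c2} we have $\sum_k\kappa_k=o(\sigma_n)$ and so $\mu_n\to0$. The coverage statement follows from Theorem \ref{thm.shift}. Applying \eqref{eq.exp} to $\widetilde f$ gives
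\[ n\Big(\int\widetilde f-\vt_0\Big)-(2K+1)=\sigma_nZ_n+O_P\Big(\sum_k\kappa_k\Big).\]
It therefore remains to upgrade the weak convergence of $(S+S')/\sigma_n-Z_n$ to convergence in total variation.

By Theorem \ref{thm.main}(i) and \eqref{eq.tilde}, we may replace the posterior by $\bigotimes_k\widetilde Q_k$, with $\widetilde Q_0=Q_0^*$. The sections of $\widetilde D$ are half-lines. Given $v=(v_k)_k$, we thus have $u_k=\bar u_k(v_k)-\xi_k$ with independent $\xi_k\sim\Exp(1)$. For a function $F$ that depends on the data,
\[ S+S'=F(v)-\sum_{k=0}^Kc_k\xi_k,\qquad c_k=1+\frac{v_k}{A_k}-\frac{v_{k+1}}{B_{k+1}}.\]
The expectation of $\sum_k(c_k-1)^2$ is $O(\sum_k\kappa_k^2)\to0$. By Lemma \ref{lem.TV}(i), replacing every $c_k$ by one changes the law by $o_P(1)$ in total variation. The sum $\sum_k\xi_k$ is independent of $v$. By Stirling's formula and Scheff\'e's lemma, its law is at distance $o(1)$ from $\mN(K+1,K+1)$. Up to $o_P(1)$, the law of $(S+S')/\sigma_n-Z_n$ is therefore a convolution with a normal law of variance $(K+1)/\sigma_n^2\ge1/2$. Lemma \ref{lem.TV}(ii) completes the proof. \qed

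\subsection{Proof of Corollary \ref{cor.neg}}

If $\rho_n/\sqrt K\to\infty$, apply Theorem \ref{thm.pos} to an arbitrary sequence in the class. Otherwise there is $c>0$ such that $2\rho_n\le c\sqrt K$ along a subsequence. Let the lengths $d_k$ alternate between $d$ and $2d$, where $d\asymp1/K$, and put $a_k=c\sqrt K/(nd_k)$. Then $\max_ka_k\lesssim K^{3/2}/n\to0$ and $A_k=c\sqrt K$, while $B_k$ alternates between $c\sqrt K/2$ and $2c\sqrt K$. This function lies in $\mM(K,\rho_n)$ and satisfies the assumptions of Theorem \ref{thm.shift}. Since $\psi(a_k)\to\gamma$ uniformly,
\[ \mu_n=\frac{\gamma K}{\sqrt{2K}}\cdot\frac{1-5/4}{c\sqrt K}+o(1)\to-\frac\gamma{4\sqrt2\,c}.\]
The limiting coverage is therefore strictly less than $1-\alpha$. If $\rho_n/\sqrt K\to0$, the construction works for every $c>0$ along the whole sequence, and the limiting coverage tends to zero as $c\to0$. \qed

\section{Two facts on total variation distance}\label{AppC}

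\begin{lem}\label{lem.TV}
\begin{itemize}
\item[(i)] For $c_1,\ldots,c_M>0$, the squared total variation distance between $\bigotimes_j\Exp(c_j)$ and $\Exp(1)^{\otimes M}$ is at most $2\sum_j(c_j-1)^2$. The same bound holds for $\bigotimes_j\Exp(1/c_j)$.
\item[(ii)] If $\nu_n*\mN(0,s_n^2)$ converges weakly to $\mN(0,1)$ and $s_n^2\ge1/2$, then it converges in total variation.
\end{itemize}
\end{lem}

\begin{proof}
(i) The Hellinger affinity of $\Exp(1)$ with either $\Exp(c)$ or $\Exp(1/c)$ is $2\sqrt c/(1+c)\ge1-(c-1)^2$. Affinities multiply, and the squared total variation distance is at most twice one minus the affinity.

(ii) The densities have a common Lipschitz constant, so weak convergence implies their pointwise convergence. Apply Scheff\'e's lemma.
\end{proof}

\end{document}
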